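\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\renewcommand{\k}{\Bbbk}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\surj}{\twoheadrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ad}{Ad}
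\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Spec}{Spec}
\numberwithin{equation}{section}

\begin{document}

\title[Embedded jump loci in arbitrary rank]{Admissible maps and embedded
jump loci in arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Arapura's description of the first cohomology jump loci near the
trivial character to all complex linear algebraic groups $G$. Let $M$ be a
quasi-K\"ahler manifold, let $\iota$ be a rational representation of $G$,
and let $\rho\colon\pi_1(M)\to G$ be near the trivial representation. We
show that the first cohomology of each irreducible constituent of
$\iota\circ\rho$ either vanishes or is pulled back from a unique curve.
There are exceptions, but their number and dimensions are bounded in terms
of $b_1(M)$ and $\dim G$ alone. For every simple group $G$ and all but
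finitely many irreducible $\iota$, this determines, in every depth, the
components of the degree one jump loci that contain both the origin and a
Zariski dense representation. The proof rests on a decomposition theorem
for Alexander invariants over non-commutative enveloping algebras.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of results}
\label{sect:intro}

\subsection{Jump loci and admissible maps}

Let $M$ be a \emph{quasi-K\"ahler manifold}, that is, the complement of a
normal crossing divisor in a compact, connected K\"ahler manifold. Write
$\pi=\pi_1(M)$. A rational representation $\iota\colon G\to\GL(W)$ of a
complex linear algebraic group defines the jump loci
\[
\VV^1_r(M,\iota)=\{\rho\in\Hom(\pi,G)\mid
\dim H^1(M,W_{\iota\circ\rho})\ge r\}.
\]

Maps to curves are the basic source of points in these loci. A holomorphic
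surjection $f\colon M\to M_f$ onto a smooth curve is \emph{admissible} if
it extends to a holomorphic map with connected fibers between suitable
compactifications. Up to reparametrization, those with $\chi(M_f)<0$ form
a finite set $\cE(M)$. Each of them induces an epimorphism
$f_\sharp\colon\pi\surj\pi_f=\pi_1(M_f)$, and so a closed embedding
$f_\sharp^!$ of representation varieties. An Euler characteristic count
gives
\begin{equation}
\label{eq:incl}
f_\sharp^!\Hom(\pi_f,G)\subseteq\VV^1_r(M,\iota)
\qquad\text{for } r\le|\chi(M_f)|\dim W .
\end{equation}
In rank one, Arapura \cite{Ar} proved that these subvarieties are all the
positive-dimensional components of $\VV^1_1$ through the trivial
representation $1$.

Papadima and Suciu \cite{PS19} asked to what extent this picture persists
for non-abelian $G$. They treated the groups whose Lie algebra is a
non-abelian subalgebra of $\mathfrak{sl}_2(\C)$, for compact K\"ahler
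manifolds and arrangement complements. Further quasi-projective manifolds
were added in \cite{PS20}. In those cases every representation near $1$ is
abelian or factors through a curve, and the jump locus is read off from
this fact. For $G=\SL_n(\C)$ with $n\ge3$ the factorization fails
\cite{PS20}.

We show that the description of the \emph{cohomology} by means of curves
nevertheless holds for every $G$ and every $M$, up to a bounded set of
exceptions.

\subsection{The main theorem}

The following notion isolates the expected behavior.

\begin{definition}
\label{def:standard}
A non-trivial, finite-dimensional, irreducible $\pi$-module $V$ is
\emph{standard} if one of the following holds.
\begin{enumerate}
\item $H^1(M,V)=0$.
\item The action of $\pi$ on $V$ factors through $\pi_f$ for exactly one
$f\in\cE(M)$, and $f^*\colon H^1(M_f,V)\to H^1(M,V)$ is an isomorphism.
\end{enumerate}
In the second case, $\dim H^1(M,V)=|\chi(M_f)|\dim V$.
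\end{definition}

\begin{theorem}
\label{thm:main}
Let $M$ be a quasi-K\"ahler manifold and let $G$ be a complex linear
algebraic group. There is an integer $d$, depending only on $b_1(M)$ and
$\dim G$, with the following property.

For every rational representation $\iota$ of $G$ there is a Zariski open
neighborhood $\UU_\iota$ of $1$ in $\Hom(\pi,G)$ such that, for each
$\rho\in\UU_\iota$, all composition factors of $\iota\circ\rho$ are
standard, apart from at most $d$ isomorphism classes, each of dimension at
most $d$.
\end{theorem}

The essential point is that $d$ does not depend on $\iota$. No formality
or compactness assumption is made on $M$. Exceptions do occur, and their
dimensions admit no absolute bound; see Example \ref{ex:braid}.

\subsection{Decomposition of embedded jump loci}

Let $\Hom^\iota(\pi,G)$ be the Zariski open set of those $\rho$ for which
$\iota\circ\rho$ is irreducible.

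\begin{theorem}
\label{thm:loci}
With $M$, $G$ and $d$ as above, suppose that $\iota\colon G\to\GL(W)$ has
finite kernel and that $\dim W>d$. Then, for every $r\ge1$, the equality
\begin{equation}
\label{eq:loci}
\VV^1_r(M,\iota)=
\bigcup_{\substack{f\in\cE(M)\\ r\le|\chi(M_f)|\dim W}}
f_\sharp^!\Hom(\pi_f,G)
\end{equation}
holds on the intersection of $\Hom^\iota(\pi,G)$ with a Zariski
neighborhood of $1$. Every irreducible component of $\VV^1_r(M,\iota)$
that passes through $1$ and meets $\Hom^\iota(\pi,G)$ is an irreducible
component of $f_\sharp^!\Hom(\pi_f,G)$, for a unique $f\in\cE(M)$.
\end{theorem}

When $G$ is connected and almost simple, the hypotheses hold for all but
finitely many irreducible $\iota$, and $\Hom^\iota(\pi,G)$ then contains
all Zariski dense representations. We also obtain a cohomological
criterion for factorization through a curve.

\begin{corollary}
\label{cor:relative}
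Let $G$ be connected and almost simple, and let $Z\subseteq\Hom(\pi,G)$ be
an irreducible subvariety containing $1$. Outside a countable union of
proper subvarieties of $Z$, the following are equivalent for a Zariski
dense $\rho\in Z$.
\begin{enumerate}
\item $H^1(M,W_{\iota\circ\rho})\ne0$ for infinitely many irreducible
$\iota$.
\item $\Ad\circ\rho$ factors through $\pi_f$, for some $f\in\cE(M)$.
\item The prounipotent radical of the Malcev completion of $\pi$ relative
to $\rho$ is not finitely generated.
\end{enumerate}
\end{corollary}

\subsection{Non-abelian Alexander invariants}

Let $L$ be the Malcev Lie algebra of $\pi$, in its weight-graded form.
Consider an ideal $N\subseteq L$ of finite codimension, not necessarily
graded, and let $N_f$ be its image in the corresponding Lie algebra of
$M_f$. The algebraic core of the paper, Theorem \ref{thm:alex}, says that
\begin{equation}
\label{eq:intro-alex}
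N/[N,N]\longrightarrow\bigoplus_{f\in\cE(M)}N_f/[N_f,N_f]
\end{equation}
has finite-dimensional kernel and cokernel.

To prove this, we use the weights to degenerate $L/N$, which may well be
simple, to a nilpotent Lie algebra. In this way each finitely generated
$L/N$-module acquires a support inside $H^1(M,\C)$. Arapura's rank one
theorem confines the support of $N/[N,N]$ to the origin and the subspaces
$f^*H^1(M_f,\C)$. Finite generation of the fundamental group of the fiber
of $f$ then shows that \eqref{eq:intro-alex} is an isomorphism along such
a subspace, away from the origin.

\subsection{Relation to earlier work}

The germs of higher rank jump loci were expressed in terms of flat
connections by Dimca and Papadima \cite{DP} and by Budur and Wang
\cite{BW}. Explicit decompositions were obtained in rank two in
\cite{MPPS,PS19,PS20}. Recently Tran \cite{Tr} described the global
structure of the rank two jump loci of projective manifolds, building on
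the classification of Corlette and Simpson \cite{CS}. The factorization
theorems available for larger groups, such as those in \cite{Zu}, allow
targets of dimension greater than one. The vanishing part of Theorem
\ref{thm:main} is analogous to Raghunathan's theorem \cite{Ra} for
cocompact lattices, although the proofs are unrelated.

For an arrangement and $N=[L,L]$, the statement about
\eqref{eq:intro-alex} amounts to the Chen ranks formula in large degrees.
That formula was proved under additional hypotheses by Cohen and Schenck
\cite{CSc}, and in general, with an effective range, by Aprodu, Farkas,
Raicu and Suciu \cite{AFRS}. Two of our steps have commutative
predecessors. Lemma \ref{lem:suppB} extends the description of the support
of a Koszul module in \cite{PS15}. Lemma \ref{lem:fiber} replaces the
Leray spectral sequence argument used for rank one local systems in
\cite{Ar,Di}. The use of good filtrations is borrowed from the theory of
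$D$-modules.

Our results concern degree one only, and they say nothing about components
that miss the origin. We do not compute the constant $d$.

\subsection{Conventions}

Throughout, $\k$ is an algebraically closed field containing $\C$. Graded
Lie algebras are ordinary Lie algebras, graded in positive degrees. For a
Lie algebra $L$, we denote by $U(L)$ its enveloping algebra and by $I(L)$
the augmentation ideal. A character $\xi\in H^1(L)$ defines a
one-dimensional left or right module $\k_\xi$. All compactifications of
$M$ are taken to be blow-ups of a fixed one.

\section{Supports of modules over enveloping algebras}
\label{sect:supp}

In this section we define a support for modules over a finite-dimensional
quotient of a graded Lie algebra. We show that it is additive in exact
sequences and that it detects finite-dimensionality.

\subsection{The nilpotent case}

Let $\n$ be a finite-dimensional graded Lie algebra over $\k$; it is
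nilpotent. For a finitely generated $U(\n)$-module $Y$, put
\[
\supp Y=\{\xi\in H^1(\n)\mid \k_\xi\otimes_{U(\n)}Y\ne0\}.
\]

\begin{lemma}
\label{lem:nilp}
Let $Y$ be a finitely generated $U(\n)$-module.
\begin{enumerate}
\item If $Y'\subseteq Y$ is a submodule, then
$\supp Y=\supp Y'\cup\supp Y/Y'$.
\item If $Y$ is graded and $\supp Y\subseteq\{0\}$, then $\dim Y<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By right exactness, only the inclusion $\supp Y'\subseteq\supp Y$
needs proof. Let $\m$ be the kernel of $\xi\colon U(\n)\to\k$. Since $\n$
is nilpotent, $\m$ is generated by a centralizing sequence in the
Noetherian ring $U(\n)$. It therefore has the Artin--Rees property
\cite[\S4.2]{MR}: there is an $a$ with $Y'\cap\m^aY\subseteq\m Y'$. Thus
$Y=\m Y$ implies $Y'=\m Y'$.

(2) We use induction on $\dim[\n,\n]$. For abelian $\n$ this is the
Nullstellensatz. Otherwise, choose a non-zero, homogeneous, central
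element $z\in[\n,\n]$. By induction, applied to $\n/\k z$, the module
$Y/zY$ is finite-dimensional. By the graded Nakayama lemma, $Y$ is
finitely generated over $\k[z]$. Hence $Y/(z-1)Y$ is a finite-dimensional
$\n$-module. On it $z$ acts as the identity, and also with trace zero,
being a sum of commutators. So $Y=(z-1)Y$. It follows that $Y$ has rank
zero over $\k[z]$, and thus is finite-dimensional.
\end{proof}

\subsection{The general case}
\label{subsec:filtered}

Let $L$ be a finitely generated graded Lie algebra over $\k$, and let
$\omega\colon L\surj\h$ be an epimorphism onto an arbitrary
finite-dimensional Lie algebra. Set $F_m\h=\omega(L_{\le m})$. Then
$[F_a\h,F_b\h]\subseteq F_{a+b}\h$, so $\n=\gr^F\h$ is a graded Lie
algebra. The map $\omega$ induces a graded epimorphism
$\bar\omega\colon L\surj\n$, by means of which we regard $H^1(\n)$ as a
subspace of $H^1(L)$.

Write $U=U(\h)$, and let $F_mU$ be the image of $U(L)_{\le m}$. The
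Poincar\'e--Birkhoff--Witt theorem, applied to a basis of $\h$ adapted to
$F$, gives
\[
\gr^FU=U(\n).
\]
A filtration of a $U$-module $Y$, compatible with $F$, is \emph{good} if
it is exhaustive, bounded below, and $\gr Y$ is finitely generated. Every
finitely generated $Y$ has one. We define
\[
\supp Y=\supp(\gr Y)\subseteq H^1(L).
\]

\begin{prop}
\label{prop:supp}
The set $\supp Y$ does not depend on the good filtration. For every
submodule $Y'\subseteq Y$ we have $\supp Y=\supp Y'\cup\supp Y/Y'$. If
$\supp Y\subseteq\{0\}$, then $\dim Y<\infty$.
\end{prop}

\begin{proof}
Given good filtrations $F$ and $F'$, the good filtrations
$(F_m+F'_{m+a})_m$ equal $F$ for $a\ll0$ and a shift of $F'$ for $a\gg0$.
We may therefore assume that $F_m\subseteq F'_m\subseteq F_{m+1}$ for all
$m$. Then $\gr^FY$ and $\gr^{F'}Y$ are extensions, in opposite orders, of
the $U(\n)$-modules $\bigoplus_m F'_m/F_m$ and $\bigoplus_m F_{m+1}/F'_m$.
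Their supports agree by Lemma \ref{lem:nilp}(1).

Since $U(\n)$ is Noetherian, a good filtration of $Y$ induces good
filtrations of $Y'$ and $Y/Y'$, and the associated graded sequence is
exact. The remaining claims now follow from Lemma \ref{lem:nilp}.
\end{proof}

\section{Non-abelian Alexander invariants}
\label{sect:alex}

We now prove the infinitesimal form of the main theorem, for an
axiomatically defined class of Lie algebras.

\subsection{Pencil systems}

The axioms below will be verified for quasi-K\"ahler manifolds in
Proposition \ref{prop:system}.

\begin{definition}
\label{def:system}
Let $L$ be a finitely generated graded Lie algebra over $\k$, with graded
ideals $K_1,\dots,K_s$, where $s\ge0$. Write $L^j=L/K_j$ and
$P_j=H^1(L^j)\subseteq H^1(L)$. These data form a \emph{pencil system} if
\begin{enumerate}
\item[(P1)] each $K_j$ is finitely generated as a Lie algebra;
\item[(P2)] $P_i\cap P_j=0$ for $i\ne j$;
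\item[(P3)] $H^1(L,\k_\xi)=0$ for every $\xi\notin\{0\}\cup\bigcup_jP_j$.
\end{enumerate}
\end{definition}

Fix a pencil system and an epimorphism $\omega\colon L\surj\h$ with
$\dim\h<\infty$. We keep the notation of \S\ref{subsec:filtered}. Let
$N=\ker\omega$, and let $N_j$ be the image of $N$ in $L^j$. Put
\[
B=N/[N,N],\qquad B_j=N_j/[N_j,N_j].
\]
These are $U$-modules under the adjoint action, and the natural maps
$B\to B_j$ are onto.

\begin{theorem}
\label{thm:alex}
The natural map $\varphi\colon B\to\bigoplus_{j=1}^sB_j$ has
finite-dimensional kernel and cokernel.
\end{theorem}

Set $A=U\otimes_{U(L)}I(L)$. By Shapiro's lemma,
$\Tor_1^{U(L)}(U,\k)=H_1(N)=B$. So there is an exact sequence
\begin{equation}
\label{eq:crowell}
0\longrightarrow B\longrightarrow A\xrightarrow{\ \partial\ }U
\longrightarrow\k\longrightarrow0 .
\end{equation}
Here $\partial(u\otimes a)=u\,\omega(a)$, and the class of $x\in N$ goes
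to $1\otimes x$. Since $A$ is finitely generated and $U$ is Noetherian,
the modules $B$ and $B_j$ are finitely generated.

\subsection{Computing supports}

The first lemma is where rank one information enters.

\begin{lemma}
\label{lem:suppB}
We have $\supp B\subseteq\{0\}\cup\bigcup_jP_j$ and
$\supp B_j\subseteq P_j$.
\end{lemma}

\begin{proof}
Consider the analogue of \eqref{eq:crowell} for
$\bar\omega\colon L\surj\n$,
\begin{equation}
\label{eq:crowell-n}
0\longrightarrow\bar B\longrightarrow\bar A\xrightarrow{\ \bar\partial\ }
U(\n)\longrightarrow\k\longrightarrow0 .
\end{equation}
Filter $A$ by the images of $I(L)_{\le m}$. The resulting surjection
$I(L)\to\gr A$ factors through $\bar A=U(\n)\otimes_{U(L)}I(L)$, so the
filtration is good. The composite of $\bar A\surj\gr A$ with $\gr\partial$
is $\bar\partial$. Hence $\ker(\gr\partial)$ is a quotient of $\bar B$.
For the induced filtration on $B$, this kernel contains $\gr B$. Therefore
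$\supp B\subseteq\supp\bar B$.

Let $0\ne\xi\in H^1(\n)$. Then $\Tor^{U(\n)}_*(\k_\xi,\k)=0$. Indeed, an
element $x$ with $\xi(x)\ne0$ acts invertibly on the
Chevalley--Eilenberg chains, because $\operatorname{ad}x$ is nilpotent,
while it acts as zero on homology. Tensoring \eqref{eq:crowell-n} with
$\k_\xi$ thus gives an exact sequence
\[
0\longrightarrow\k_\xi\otimes_{U(\n)}\bar B\longrightarrow
\k_\xi\otimes_{U(L)}I(L)\longrightarrow\k\longrightarrow0 .
\]
The middle term is dual to the space of cocycles $Z^1(L,\k_\xi)$, in which
the coboundaries form a line. So the left term has the same dimension as
$H^1(L,\k_\xi)$. The first claim now follows from (P3).

A homogeneous element $x\in K_j$ acts as zero on $B_j$. Hence
$\bar\omega(x)$ acts as zero on $\gr B_j$, and $\xi(x)=0$ for all
$\xi\in\supp B_j$. This proves the second claim.
\end{proof}

\begin{lemma}
\label{lem:fiber}
Let $Q_j=\ker(B\to B_j)$. Then $P_j\cap\supp Q_j\subseteq\{0\}$.
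\end{lemma}

\begin{proof}
Write $K=K_j$, and note that $Q_j$ is the image of $N\cap K$ in $B$. Let
$\xi\in H^1(\n)$ be non-zero, with $\xi(K)=0$. Choose a homogeneous
element $y\in L$, of degree $w$, such that $\xi(y)\ne0$. In particular,
$\omega(y)\ne0$. We omit $\omega$ when $U(L)$ acts on $U$.

Put $A_K=U\otimes_{U(K)}I(K)$. Let $\nu\colon A_K\to A$ be the natural
map, and set $\partial_K=\partial\circ\nu$ and $T=\ker\partial_K$. Since
$K$ is an ideal, $[y,-]$ is a derivation of $U(K)$ preserving $I(K)$.
Define
\[
\tau\colon A_K\to A_K,\qquad \tau(u\otimes a)=uy\otimes a-u\otimes[y,a].
\]
For $c\in U(K)$, this formula sends both $uc\otimes a$ and $u\otimes ca$
to $ucy\otimes a-uc\otimes[y,a]$. So $\tau$ is a well-defined, $U$-linear
map. From $ya-[y,a]=ay$ we obtain, for all $\alpha\in A_K$,
\begin{equation}
\label{eq:tau}
\partial_K\tau(\alpha)=\partial_K(\alpha)\,y,\qquad
\nu\tau(\alpha)=\partial_K(\alpha)\otimes y .
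\end{equation}
Thus $\tau T\subseteq T$ and $\nu(\tau T)=0$. Moreover
$Q_j\subseteq\nu(T)$, because $1\otimes x\in T$ for $x\in N\cap K$.
Hence $Q_j$ is a subquotient of $T/\tau T$.

As $U$ is a domain, the first identity in \eqref{eq:tau} shows that
$T\cap\tau A_K=\tau T$. So $T/\tau T$ embeds in $D=A_K/\tau A_K$. It is
therefore enough to show that $D$ is finitely generated and
$\xi\notin\supp D$.

By (P1), the Lie algebra $K$ has homogeneous generators $x_1,\dots,x_p$,
of degrees $w_1,\dots,w_p$. They generate $I(K)$ as a left ideal. Hence
the classes $e_i$ of $1\otimes x_i$ generate $D$, and we may write
\[
[y,x_i]=\sum_l c_{il}x_l,\qquad c_{il}\in U(K)_{w+w_i-w_l}.
\]
In $D$ this yields the relations $ye_i=\sum_lc_{il}e_l$.

Give $D$ the good filtration $F_mD=\sum_i(F_{m-w_i}U)e_i$. Let $\bar e_i$
be the image in $\k_\xi\otimes_{U(\n)}\gr D$ of the class of $e_i$ in
$\gr_{w_i}D$. The $\bar e_i$ span this vector space. Reading the relations
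in degree $w+w_i$, we find
\[
\xi(y)\,\bar e_i=\sum_l\xi(c_{il})\,\bar e_l .
\]
Since $\xi(K)=0$, the coefficient $\xi(c_{il})$ vanishes unless $c_{il}$
has degree zero, that is, unless $w_l=w_i+w$. By descending induction on
$w_i$, all $\bar e_i$ vanish. Thus $\xi\notin\supp D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alex}]
By Proposition \ref{prop:supp}, it suffices to show that no $\xi\ne0$ lies
in the support of $\ker\varphi$ or of $\coker\varphi$. If $\xi$ belongs to
no $P_j$, this follows from Lemma \ref{lem:suppB}.

Otherwise $\xi$ belongs to exactly one $P_j$, by (P2). The kernel of
$\varphi$ is contained in $Q_j$, so Lemma \ref{lem:fiber} applies to it.
Since $B\to B_j$ is onto, the cokernel is a quotient of
$\bigoplus_{i\ne j}B_i$. By Lemma \ref{lem:suppB}, the support of the
latter module does not contain $\xi$.
\end{proof}

\subsection{A uniform bound}

We say that a pencil system has \emph{size at most $b$} if the following
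hold: $s\le b$; the Lie algebra $L$ has a homogeneous presentation with at
most $b$ generators, of degree $\le2$, and with relations of degree
$\le4$; and each $K_j$ is generated as a Lie algebra in degrees $\le2$.

We will use Chevalley's theorem in the form of quantifier elimination. A
first-order condition with complex coefficients defines a constructible
set, and the $\k$-points of this set are described by the same condition,
for every $\k$.

\begin{prop}
\label{prop:uniform}
There is an integer $c=c(b,n)$, independent of $\k$, such that
\[
\dim\ker\varphi+\dim\coker\varphi\le c
\]
for all pencil systems of size at most $b$ and all epimorphisms
$\omega\colon L\surj\h$ with $\dim\h\le n$.
\end{prop}

\begin{proof}
The data are specified by the relations of $L$, generators of the $K_j$,
the structure constants of $\h$, and the values of $\omega$ on the
generators of $L$. So they are points in one of finitely many affine
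spaces.

The conditions on these points are first-order. The requirement that the
listed generators of $K_j$ generate, as a Lie algebra, an ideal is checked
in degrees $\le4$. Condition (P2) is linear algebra. Condition (P3)
concerns the rank of a matrix that depends polynomially on $\xi$. The map
$\omega$ is onto if and only if the brackets of length $\le n$ in the
generators span $\h$. Hence the admissible data form a constructible set
over $\C$. By Noetherian induction, it suffices to bound the two
dimensions on a dense open subset of any integral affine variety $\Spec R$
that is locally closed in this set.

Over $R$ we have tautological Lie algebras $L_R$, $L^j_R$ and $\h_R$, and
a morphism $\omega_R\colon L_R\to\h_R$. Let $\h^j_R$ be the quotient of
$\h_R$ by the ideal generated by the images of the generators of $K_j$.
After inverting a non-zero element of $R$, we may assume that $\omega_R$
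is onto and that all $\h^j_R$ are free over $R$. Put $U_R=U(\h_R)$, the
enveloping algebra over $R$, and define
\[
B_R=\ker\bigl(U_R\otimes_{U(L_R)}I(L_R)\to U_R\bigr).
\]
The image of this map is $I(\h_R)$, which is $R$-free. Hence the formation
of $B_R$ commutes with base change. By \eqref{eq:crowell}, its fiber at a
$\k$-point is the corresponding module $B$. Define $B_{j,R}$ in the same
way from $L^j_R\surj\h^j_R$. We obtain a map
$\varphi_R\colon B_R\to\bigoplus_jB_{j,R}$ of finitely generated modules
over the Noetherian ring $U_R$.

A finitely generated $U_R$-module becomes $R$-free after inverting a
non-zero element of $R$. This follows from Grothendieck's generic freeness
lemma, applied to the graded module of a good filtration for the usual
filtration of $U_R$, whose graded ring is a polynomial ring over $R$. So
we may assume that the target, the kernel and the cokernel of $\varphi_R$
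are $R$-free. Then the image is projective, and the kernel and cokernel
commute with base change. Their ranks are finite, by Theorem
\ref{thm:alex} over an algebraic closure of the fraction field of $R$.
\end{proof}

\subsection{Cohomology with simple coefficients}

In this subsection all coefficient modules are finite-dimensional.

\begin{lemma}
\label{lem:ext}
Let $Y$ and $V$ be $\h$-modules, with $V$ simple. If
$\Ext^*_\h(Y,V)\ne0$, then $V$ is a composition factor of
$\bigwedge\h\otimes Y$.
\end{lemma}

\begin{proof}
Let $\fu=[\h,\operatorname{rad}\h]$. The Lie algebra $\h/\fu$ is
reductive, so its cohomology with non-trivial simple coefficients
vanishes. By the Hochschild--Serre spectral sequence, some
$H^q(\fu,Y^*\otimes V)$ has a trivial composition factor. The same is then
true of $V'^*\otimes V$, for some composition factor $V'$ of
$\bigwedge^q\fu\otimes Y$. In characteristic zero, a tensor product of
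simple modules is semisimple. Hence $V\cong V'$.
\end{proof}

\begin{theorem}
\label{thm:lie}
Consider a pencil system of size at most $b$ and an epimorphism
$\omega\colon L\surj\h$ with $\dim\h\le n$. Set $d=2^n(1+c(b,n))$. Apart
from at most $d$ isomorphism classes, each of dimension at most $d$, every
simple $\h$-module $V$ is non-trivial and satisfies one of the following.
\begin{enumerate}
\item No $K_j$ annihilates $V$, and $H^1(L,V)=0$.
\item Exactly one $K_j$ annihilates $V$, and $H^1(L^j,V)\cong H^1(L,V)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We exclude the composition factors of
\[
\textstyle\bigwedge\h\otimes(\k\oplus\ker\varphi\oplus\coker\varphi),
\]
a module of dimension at most $d$. Let $V$ be any other simple module. By
Lemma \ref{lem:ext}, the groups $\Ext^*_\h(\ker\varphi,V)$ and
$\Ext^*_\h(\coker\varphi,V)$ vanish. Hence $\varphi$ induces an
isomorphism
\[
\bigoplus_j\Hom_\h(B_j,V)\cong\Hom_\h(B,V).
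\]
Also $H^*(\h,V)=0$. So the five-term exact sequence of the ideal $N$
identifies the right side with $H^1(L,V)$.

If $K_jV\ne0$, then the submodule $V^{K_j}$ is zero, and so
$\Hom_\h(B_j,V)=0$. If $K_jV=0$, then $V$ is a module over
$\h^j=L^j/N_j$. Since $\bigwedge\h^j$ is a quotient of $\bigwedge\h$,
Lemma \ref{lem:ext} gives $H^*(\h^j,V)=0$. Therefore
$\Hom_\h(B_j,V)=H^1(L^j,V)$.

Finally, for $i\ne j$ the graded Lie algebra $L/(K_i+K_j)$ has trivial
abelianization by (P2), so it is zero. Thus at most one $K_j$ annihilates
the non-trivial module $V$.
\end{proof}

\section{Malcev Lie algebras of quasi-K\"ahler manifolds}
\label{sect:malcev}

We attach a pencil system to $M$, and relate its modules to formal
deformations of the trivial local system.

\subsection{Weights and rank one jump loci}
\label{subsec:inputs}

We rely on the following two known results.

\begin{enumerate}
\item[(A)] The complex Malcev Lie algebra of $\pi$ is the degree
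completion of a graded Lie algebra $L=L(M)$. This Lie algebra has a
homogeneous presentation with $b_1(M)$ generators of degree $\le2$ and
relations of degree $\le4$. Pointed holomorphic maps that extend to
compactifications induce graded morphisms.
\item[(B)] The positive-dimensional irreducible components through $1$ of
the rank one jump locus $\VV^1_1(M)$ are the tori
$f_\sharp^!\Hom(\pi_f,\C^\times)$, for $f\in\cE(M)$. Their tangent spaces
$f^*H^1(M_f,\C)$ intersect pairwise in $0$.
\end{enumerate}

Statement (A) is obtained by applying Deligne's functorial splitting to
the mixed Hodge structure of Morgan \cite{Mo} and Hain \cite{Ha87}; see
\cite{HZ} for the quasi-K\"ahler setting. In (B), the first assertion is
Arapura's theorem \cite{Ar}, and the second is from
\cite[Theorem~C]{DPS}.

We choose a base point of $M$ that lies on a general fiber of every
$f\in\cE(M)$. Write $L^f=L(M_f)$ and $K_f=\ker(L\surj L^f)$.

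\begin{lemma}
\label{lem:fg}
The graded ideal $K_f$ is generated, as a Lie algebra, by finitely many
elements of degree $\le2$.
\end{lemma}

\begin{proof}
There is a finite set $S\subset M_f$ over whose complement $f$ is a fiber
bundle. Its fiber $X$ is connected and quasi-K\"ahler. The fundamental
group of $f^{-1}(M_f\setminus S)$ surjects onto $\pi$, with kernel
normally generated by meridians of the components of $f^{-1}(S)$. Hence
the image $\Phi$ of $\pi_1(X)$ is normal in $\pi$. Moreover, $\pi/\Phi$ is
obtained from $\pi_1(M_f\setminus S)$ by killing a positive power of the
loop around each point of $S$.

Unipotent groups are torsion-free, so $\pi/\Phi$ and $\pi_f$ have the same
Malcev completion. The Zariski closure of $\Phi$ in the Malcev completion
of $\pi$ is normal, and the quotient by it is the completion of
$\pi/\Phi$. Consequently $K_f$ is the image of the graded morphism
$L(X)\to L$. Now apply (A) to $X$.
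\end{proof}

\subsection{Formal arcs}

From now until the end of Section \ref{sect:proofs}, let
$\k=\bigcup_e\C((t^{1/e}))$, an algebraic closure of $\C((t))$. We write
$L_\k=L\otimes\k$ and $W_\k=W\otimes\k$.

Homomorphisms from $\pi$ to a complex unipotent group correspond naturally
to morphisms from $L$ to its Lie algebra. In particular, the category of
finite-dimensional unipotent $\pi$-modules is isomorphic to that of
finite-dimensional nilpotent $L$-modules, by a functor that preserves
underlying vector spaces. This isomorphism is compatible with the maps
$f\in\cE(M)$.

An \emph{arc} is a homomorphism $\rho\colon\pi\to G(\C[[t]])$ that is
trivial modulo $t$. The kernels of $G(\C[t]/t^a)\to G(\C)$ are unipotent.
Hence arcs correspond to morphisms $\omega\colon L\to t\g[[t]]$, where
$\g$ is the Lie algebra of $G$. Given $\iota\colon G\to\GL(W)$, the space
$W_\k$ is then both a $\pi$-module and an $L_\k$-module.

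\begin{lemma}
\label{lem:arc}
Let $\rho$ be an arc, with corresponding morphism $\omega$.
\begin{enumerate}
\item A subspace of $W_\k$ is $\pi$-stable if and only if it is
$L_\k$-stable. Two subquotients are isomorphic as $\pi$-modules if and
only if they are isomorphic as $L_\k$-modules.
\item For every subquotient $V$, we have
$\dim H^1(\pi,V)=\dim H^1(L_\k,V)$. Moreover, $V$ is trivial for $\pi$ if
and only if it is trivial for $L_\k$.
\item The action of $\pi$ on $V$ factors through $\pi_f$ if and only if
$K_fV=0$. In that case, $\dim H^1(\pi_f,V)=\dim H^1(L^f_\k,V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Any finite collection of subspaces of $W_\k$ is defined over $\C((z))$,
where $z=t^{1/e}$ for some $e$. Such a subspace is determined by its
intersection $\Lambda'$ with $W[[z]]$, a direct summand. It is stable if
and only if the image of $\Lambda'$ in $W[[z]]/z^a$ is stable for all $a$.
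On each of these quotients, the unipotent action of $\pi$ and the
nilpotent action of $L$ correspond to each other. This proves the first
claim in (1). The second follows by applying the first to $\iota\oplus\iota$
and to the graph of an isomorphism.

A subquotient has the form $V=\Lambda\otimes\k$, where
$\Lambda=\Lambda'/\Lambda''$ is a free $\C[[z]]$-module. The two actions
on $\Lambda/z^a\Lambda$ correspond, for every $a$. This gives the claims
about triviality and factorization.

Both module categories above are closed under extensions. Therefore
\[
\dim_\C H^1(\pi,\Lambda/z^a\Lambda)=\dim_\C H^1(L,\Lambda/z^a\Lambda).
\]
Since $\pi$ and $L$ are finitely presented, each side is computed by
reducing modulo $z^a$ a fixed complex of free $\C[[z]]$-modules of finite
rank. By the Smith normal form, the two sides equal
$a\dim_\k H^1(\pi,V)+O(1)$ and $a\dim_\k H^1(L_\k,V)+O(1)$. Letting
$a\to\infty$ proves (2). The same argument for $\pi_f$ and $L^f$ completes
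the proof of (3).
\end{proof}

\subsection{The pencil system of a quasi-K\"ahler manifold}

\begin{prop}
\label{prop:system}
The Lie algebra $L$ and the ideals $K_f$, for $f\in\cE(M)$, form a pencil
system over $\C$, and also after extension of scalars to $\k$. Its size is
bounded in terms of $b_1(M)$.
\end{prop}

\begin{proof}
Property (P1) is Lemma \ref{lem:fg}. Property (P2) follows from (B), since
$P_f=f^*H^1(M_f,\C)$.

Let $0\ne\xi\in H^1(L)$. Composing $\xi$ with the automorphism of $L_\k$
that multiplies degree $w$ by $t^w$, we obtain a character
$\xi_t\colon L\to t\C[t]$. Let $\rho$ be the corresponding non-trivial arc
for $G=\C^\times$. By Lemma \ref{lem:arc},
\[
\dim_\C H^1(L,\C_\xi)=\dim_\k H^1(L_\k,\k_{\xi_t})
=\dim_\k H^1(\pi,\k_\rho).
\]
The arc $\rho$ specializes to $1$. By (B), then, this number is non-zero
exactly when $\rho$ factors through some $\pi_f$. That means
$\xi_t(K_f)=0$, or equivalently $\xi\in P_f$, because $K_f$ is graded.
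This proves (P3) over $\C$. Being a first-order condition, (P3) also holds
over $\k$.

In view of (A) and Lemma \ref{lem:fg}, it remains to bound the cardinality
of $\cE(M)$. Put $\beta=b_1(M)$; we may assume that $\beta\ge2$. The space
$Z^1(L,\C_\xi)$ is the kernel of a matrix with $\beta$ columns, whose
entries are polynomials of degree $\le3$ in $\xi$. The locus where
$\dim Z^1(L,\C_\xi)\ge2$ is thus defined in $\C^\beta$ by equations of
degree $\le3\beta$. By the previous paragraph, the subspaces $P_f$ are
distinct irreducible components of this locus. By B\'ezout's inequality,
there are at most $(3\beta)^\beta$ of them.
\end{proof}

\section{Embedded jump loci near the origin}
\label{sect:proofs}

We now prove the results stated in the introduction.

\subsection{From arcs to neighborhoods}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $b$ be the bound on the size from Proposition \ref{prop:system}. Put
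$n=\dim G$, and take $d$ as in Theorem \ref{thm:lie}.

Fix $\iota\colon G\to\GL(W)$. Call $\rho$ \emph{bad} if $\iota\circ\rho$
has either a non-standard composition factor of dimension $>d$, or more
than $d$ pairwise non-isomorphic non-standard composition factors. This
makes sense over $\k$ as well as over $\C$, and it is a first-order
condition on $\rho$. Indeed, we may quantify over subspaces of $W$ and
over linear maps. The groups $H^1(\pi,-)$ and $H^1(\pi_f,-)$ are computed
from finite presentations. Finally, each $\ker f_\sharp$ is normally
generated by a finite set. So the bad representations form a constructible
subset of $\Hom(\pi,G)$. We let $\UU_\iota$ be the complement of its
closure, and we must show that $1\in\UU_\iota$.

Suppose not. By curve selection there is an arc $\rho$ that is bad as a
representation over $\k$. Let $\omega\colon L_\k\to\g\otimes\k$ be the
corresponding morphism, and let $\h$ be its image. Then $\dim\h\le n$. By
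Lemma \ref{lem:arc}(1), the composition factors of $W_\k$ are simple
$\h$-modules, with the same isomorphism classes for $\pi$ and for $\h$.

Let $V$ be a composition factor that is not among the exceptions of
Theorem \ref{thm:lie}. In case (1) of that theorem, Lemma \ref{lem:arc}
gives $H^1(\pi,V)=0$. In case (2), it shows that $V$ factors through
$\pi_f$ for exactly one $f$, and that $H^1(\pi_f,V)$ and $H^1(\pi,V)$ have
the same dimension. The map between them is injective, since $f_\sharp$ is
onto, so it is an isomorphism. In both cases $V$ is standard. Hence $\rho$
is not bad, a contradiction.
\end{proof}

\subsection{Irreducible components}

\begin{proof}[Proof of Theorem \ref{thm:loci}]
One inclusion in \eqref{eq:loci} is \eqref{eq:incl}. For the other, choose
finitely many normal generators $\gamma$ for each group $\ker f_\sharp$.
Shrink $\UU_\iota$ by imposing the Zariski open conditions
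$\rho(\gamma)\notin\ker\iota\setminus\{1\}$. On the resulting neighborhood
$\UU$, if $\iota\circ\rho$ factors through $\pi_f$, then so does $\rho$.

Let $\rho\in\UU\cap\Hom^\iota(\pi,G)$ lie in $\VV^1_r(M,\iota)$. The
module $W_{\iota\circ\rho}$ is irreducible of dimension $>d$, so it is
standard. Its first cohomology is non-zero. Therefore $\rho$ factors
through $\pi_f$ for a unique $f$, and $r\le|\chi(M_f)|\dim W$.

Now let $Z$ be a component of $\VV^1_r(M,\iota)$ that contains $1$ and
meets $\Hom^\iota(\pi,G)$. Then $Z\cap\UU\cap\Hom^\iota(\pi,G)$ is dense in
$Z$. So $Z$ lies in one of the closed sets on the right side of
\eqref{eq:loci}, and the corresponding $f$ is unique. By \eqref{eq:incl},
that set is contained in $\VV^1_r(M,\iota)$. Hence $Z$ is one of its
components.
\end{proof}

\subsection{Relative completions}

\begin{proof}[Proof of Corollary \ref{cor:relative}]
There are countably many irreducible $\iota$, and each
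$Z\setminus\UU_\iota$ is a proper subvariety of $Z$. Let $\rho$ be a
Zariski dense representation outside all of these.

Only finitely many irreducible $\iota$ have dimension $\le d$. If (1)
holds, then by Theorem \ref{thm:main} some non-trivial $\iota\circ\rho$
factors through some $\pi_f$. Since $\ker\iota$ is central, (2) follows.
Conversely, (2) implies (1), by \eqref{eq:incl} applied to the
representations of the adjoint group.

Let $\fu$ be the Lie algebra of the prounipotent radical. Its continuous
cohomology in degree one is
$\bigoplus_\iota H^1(\pi,W_{\iota\circ\rho})\otimes W^*$, the sum being
over all irreducible $\iota$; see \cite{Ha98}. A pronilpotent Lie algebra
is finitely generated if and only if this cohomology group is
finite-dimensional. Hence (1) and (3) are equivalent.
\end{proof}

\section{Hyperplane arrangements}
\label{sect:arr}

For arrangements, the infinitesimal statement applies to all logarithmic
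flat connections with constant residues, and the answer is combinatorial.

\subsection{Aomoto complexes and multinets}

Let $\cA$ be a central arrangement with complement $M$. By Kohno
\cite{Ko}, $L(M)$ is the holonomy Lie algebra of $\cA$. It has one
generator $x_H$, of degree $2$, for each $H\in\cA$. The relations are
$[x_H,\sum_{H'\supset X}x_{H'}]=0$, for all flats $X\subset H$ of
codimension two. For an $L(M)$-module $V$, the group $H^1(L(M),V)$ is the
first cohomology of the Aomoto complex $H^*(M,\C)\otimes V$ of the
connection $\sum_H d\log\alpha_H\otimes x_H$, where $\alpha_H$ is an
equation of $H$; see \cite{MPPS}.

By Falk and Yuzvinsky \cite{FY}, each $f\in\cE(M)$ comes from a multinet
on a subarrangement, with classes $\cA_1,\dots,\cA_\ell$ and
multiplicities $m_H$. The curve $M_f$ is a sphere with $\ell$ punctures.
The Lie algebra $L^f$ has generators $y_1,\dots,y_\ell$, subject only to
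$\sum_iy_i=0$. The map $L(M)\to L^f$ sends $x_H$ to $m_Hy_i$ if
$H\in\cA_i$, and to $0$ if $H$ lies in no class. Theorem \ref{thm:lie} and
Proposition \ref{prop:system} now give the following.

\begin{theorem}
\label{thm:arr}
There is an integer $d$, depending only on $|\cA|$ and $n$, with the
following property. Let $V$ be a finite-dimensional simple $L(M)$-module
with $\dim V>d$, on which the residues $x_H$ generate a Lie algebra of
dimension at most $n$.

Suppose that, for the multinet of some $f\in\cE(M)$, there are operators
$Y_1,\dots,Y_\ell$ with sum zero such that $x_H$ acts as $m_HY_i$ for
$H\in\cA_i$, and as zero for all other $H$. Then
$\dim H^1(L(M),V)=(\ell-2)\dim V$. In all other cases, $H^1(L(M),V)=0$.
\end{theorem}

\subsection{The braid arrangement}

We close with the classical Jordan--Pochhammer connection. It shows that
the exceptions in Theorem \ref{thm:main} are necessary, and that the
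theorem covers large monodromy groups which do not come from curves.

\begin{example}
\label{ex:braid}
Let $M$ be the configuration space of $m\ge5$ ordered points in $\C$.
Choose non-zero numbers $a_1,\dots,a_m$ with $\sum_ia_i=0$ and
$a_i+a_j\ne0$ for all $i\ne j$. Put $v_{ij}=a_je_i-a_ie_j\in\C^m$, and let
the generator $x_{ij}$ act by $u\mapsto(u_i-u_j)v_{ij}$. These operators
satisfy the relations of $L=L(M)$. They kill $\mathbf 1=(1,\dots,1)$ and
take values in the hyperplane $E=\{u\mid\sum_ia_iu_i=0\}$. Set
$V=E/\C\mathbf 1$.

The module $V$ is simple. Indeed, a non-zero submodule contains some
$v_{ij}$, hence also $x_{ik}v_{ij}=a_jv_{ik}$ for all $k\ne i,j$, and these
vectors span $V$. The extension
\[
0\longrightarrow V\longrightarrow\C^m/\C\mathbf 1\longrightarrow\C
\longrightarrow0
\]
does not split, because its middle term has no invariants. So
$H^1(L,V)\ne0$.

Each $f\in\cE(M)$ depends on at most four of the points \cite{CSu}, so
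$K_f$ contains some $x_{ij}$. Hence no $K_f$ annihilates $V$. Multiplying
the residues by $t$ and applying Lemma \ref{lem:arc}, we obtain an arc that
is irreducible and non-standard over $\k$. Thus every Zariski neighborhood
of $1$ in $\Hom(\pi,\GL_{m-2}(\C))$ contains irreducible, non-standard
representations. In particular, $d\ge m-2$ in this case.

On the other hand, each $x_{ij}$ acts on $V$ as a semisimple operator of
rank one. By a theorem of Kostant (see \cite[Ch.~1]{Ka}), an irreducible
linear Lie algebra containing such an operator is all of
$\mathfrak{gl}(V)$. Hence every Schur functor $S_\lambda V$ of dimension
$>1$ is a simple $L$-module on which no $x_{ij}$ acts as zero. Theorem
\ref{thm:arr} gives $H^1(L,S_\lambda V)=0$ whenever $\dim S_\lambda V>d$.
\end{example}

\end{document}
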